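\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the asymptotic uniformity of local face distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random $2$-cell embedding of a graph, the faces through a vertex induce a permutation of the half-edges at that vertex. Campion Loth showed that this permutation is close to uniform, up to parity, when the degree is large and the rest of the graph has few faces on average. For the complete graph, it follows that the faces through one vertex cover almost everything, and that their number behaves like the number of cycles of a random permutation.

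We give short, self-contained proofs of these results, and of the theorem on conjugacy class products behind them, with better bounds. A comparison of two probabilities replaces the estimates for hook characters, and the study of a single facial walk replaces the logarithmic bound on the number of faces of $K_n$. We also show that for $K_n$ the two parities are asymptotically equally likely.
\end{abstract}

\section{Introduction}

\subsection{Background}

A $2$-cell embedding of a graph on an oriented surface is specified by a cyclic order of the half-edges at each vertex \cite{MT}. Choosing these orders at random turns the number of faces, or equivalently the genus, into a random variable \cite{White}. For the complete graph $K_n$, Stahl \cite{Stahl} bounded its mean by $n+\ln n$, and Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{log} improved this to $O(\log n)$. The effect of the cyclic order at one vertex was studied in \cite{CR,GMTW,multistars}. It amounts to multiplying a permutation by a random full cycle.

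Campion Loth \cite{CL} proved three theorems in this setting: one on products of conjugacy classes, one on the faces at a vertex of a general graph, and one on $K_n$. The proofs have two substantial ingredients. The first is a bound on hook characters of the symmetric group, obtained from the Murnaghan--Nakayama rule through binomial estimates, a division into three cases and an induction. The second is the $O(\log n)$ bound of \cite{log}.

Here we prove all three theorems without either ingredient. Only linear algebra and elementary probability are assumed.

\subsection{Random embeddings and induced permutations}

We use the model of \cite{CL}. Write $S_X$ for the symmetric group on $X$, $[n]=\{1,\dots,n\}$ and $S_n=S_{[n]}$. Permutations are multiplied from left to right. A \emph{full cycle} is a permutation with exactly one cycle.

Let $G$ be a simple graph. Give each vertex $x$ a set $D_x$ of $\deg(x)$ \emph{darts}, and let $D$ be the disjoint union of these sets. A \emph{rotation system} is a product $R=\prod_x\pi_x$, where the \emph{rotation} $\pi_x$ is a full cycle on $D_x$. An \emph{edge scheme} is a fixed point free involution $E$ of $D$ that has one $2$-cycle joining $D_x$ to $D_y$ for each edge $xy$. A \emph{random embedding} of $G$ is the map $m=(D,R,E)$ with $R$ and $E$ uniform and independent. Its \emph{faces} are the cycles of $R\cdot E$, and $F_G$ denotes their number. As usual, an isolated vertex is embedded in a sphere and contributes one face.

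For $\gamma\in S_X$ and $Y\subseteq X$, the permutation \emph{induced} by $\gamma$ on $Y$ sends $y$ to the first of $\gamma(y),\gamma^2(y),\dots$ that lies in $Y$.

\begin{definition}
For a vertex $v$, let $\omega_v$ be the permutation induced by $R\cdot E$ on $D_v$. Its distribution $L_v$ in a random embedding is the \emph{local face distribution} at $v$.
\end{definition}

The cycles of $\omega_v$ correspond to the faces that meet $v$.

\subsection{Main results}

Let $\|P-Q\|=\frac12\sum_x|P(x)-Q(x)|$ be the total variation distance. Let $U_{X,p}$ be the distribution on $S_X$ that spreads mass $p$ evenly over the odd permutations and mass $1-p$ evenly over the even ones. A random permutation is \emph{invariant} if conjugating it by any fixed permutation preserves its distribution.

\begin{theorem}\label{thm:product}
Let $n\ge2$. Let $\pi\in S_n$ be a uniform full cycle, and let $\sigma\in S_n$ be an independent invariant permutation with $\ell$ fixed points on average. If $P$ is the distribution of $\pi\cdot\sigma$ and $p=\Prob[\pi\cdot\sigma\text{ is odd}]$, then
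\[
\|P-U_{[n],p}\|\le\frac{\ell+1}{2\sqrt{n-1}}.
\]
\end{theorem}

When $\sigma$ is uniform on a conjugacy class, $p$ is $0$ or $1$. This case is the class product theorem of \cite{CL}, which has $\max\{2,\ell+1\}$ in place of $\ell+1$.

\begin{theorem}\label{thm:local}
Let $v$ be a vertex of degree $d\ge2$ in $G$, and let $p=\Prob[\omega_v\text{ is odd}]$. Then
\[
\|L_v-U_{D_v,p}\|\le\frac{\E[F_{G-v}]}{\sqrt{d-1}}.
\]
\end{theorem}

The left side is at most $1$, so this implies the bound $\|L_v-U_{D_v,p}\|^2\le2\E[F_{G-v}]/\sqrt{d-1}$ given in \cite{CL} for $d\ge5$.

Now take $G=K_n$. Let $D'$ be the set of darts in the faces that meet $v$, and let $\alpha$ be the permutation induced by $R\cdot E$ on $D'$. Write $Q_{n-1}$ for the distribution of the number of cycles of $\alpha$, and $P_{n-1,p}$ for the distribution of the number of cycles under $U_{[n-1],p}$.

\begin{theorem}\label{thm:complete}
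In a random embedding of $K_n$ with $n\ge6$, let $p=\Prob[\omega_v\text{ is odd}]$. Then
\begin{itemize}
\item $\E[|D'|]\ge(1-4/n)|D|$;
\item $\|Q_{n-1}-P_{n-1,p}\|\le\|L_v-U_{D_v,p}\|\le3/\sqrt{n-2}$.
\end{itemize}
\end{theorem}

This is a quantitative form of the complete graph theorem of \cite{CL}, with one point to note. The proof in \cite{CL} works with the value of $p$ above, but the statement there sets $p=\Prob[\alpha\text{ is odd}]$. The two permutations need not have the same parity. For example, if an embedding of $K_4$ has faces of lengths $8$ and $4$ that both meet $v$, then $\alpha$ is even and $\omega_v$ is odd. Our last result shows that either choice of $p$ is valid. It also determines the limit of this parameter, which \cite{CL} leaves unevaluated.

\begin{theorem}\label{thm:parity}
In a random embedding of $K_n$, both $\Prob[\omega_v\text{ is odd}]$ and $\Prob[\alpha\text{ is odd}]$ tend to $1/2$ as $n\to\infty$. Consequently $\|Q_{n-1}-P_{n-1,p}\|\to0$ when $p$ is either of these probabilities, or $1/2$.
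\end{theorem}

Several parts of the method are not ours. Bounding total variation by a sum of squares over representations is due to Diaconis and Shahshahani \cite{DS}; it was applied to random surfaces in \cite{Gamburd,CP} and to the present problem in \cite{CL}. The exterior powers in Section~\ref{sec:product} are the hook representations \cite[\S3.2]{FH}, and their use for products with a full cycle is classical \cite{Zagier}. The reduction in Section~\ref{sec:local} is that of \cite{CL}, shortened by applying Theorem~\ref{thm:product} to $\sigma$ as a whole instead of class by class. Revealing rotations one value at a time appears in \cite{Stahl,log}.

The simplification comes from Lemmas~\ref{lem:valley} and~\ref{lem:walk}, which to our knowledge are new. The proofs of Theorems~\ref{thm:product}--\ref{thm:complete} are complete by the end of Section~\ref{sec:complete}. Section~\ref{sec:parity} is needed only for Theorem~\ref{thm:parity}.

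\section{Exterior powers and class products}\label{sec:product}

Let $S_n$ permute the standard basis $e_1,\dots,e_n$ of $\mathbb{R}^n$, and let $V$ be the subspace of vectors with coordinate sum zero. For $0\le k\le n-1$, let $\chi_k(\gamma)$ be the trace of $\gamma$ on $\Lambda^kV$. If $\gamma$ has cycle lengths $\lambda_1,\lambda_2,\dots$, then
\[
\sum_{k=0}^{n-1}(-t)^k\chi_k(\gamma)=\det(I-t\gamma|_V)=\frac1{1-t}\prod_i(1-t^{\lambda_i}).
\]
Hence $\chi_k(\gamma)=(-1)^k$ when $\gamma$ is a full cycle. Letting $t\to1$ gives, for every $\gamma$,
\begin{equation}\label{eq:full}
\sum_{k=0}^{n-1}(-1)^k\chi_k(\gamma)=n\cdot\mathbf 1[\gamma\text{ is a full cycle}].
\end{equation}

Let $\sigma$ be as in Theorem~\ref{thm:product}. Every permutation is conjugate to its inverse, so $\sigma^{-1}$ has the same distribution as $\sigma$. Define
\[
b_k=\Prob\bigl[\sigma([k])\subseteq[k+1]\bigr]\qquad(0\le k\le n-1).
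\]
The first assertion of the next lemma is an instance of Schur's lemma. We prove it directly, since the same vector also gives the second assertion.

\begin{lemma}\label{lem:scalar}
The expectation of $\sigma$, as an operator on $\Lambda^kV$, is a scalar $r_k$. Moreover $|r_k|\le b_k$.
\end{lemma}

\begin{proof}
Call this operator $M$. By invariance it commutes with $S_n$. Write $e_S$, for $|S|=k$, for the standard basis vectors of $\Lambda^k\mathbb{R}^n$, and put
\[
w=(e_1-e_{k+1})\wedge\dots\wedge(e_k-e_{k+1})=\sum_{S\subset[k+1],\ |S|=k}\pm e_S.
\]
Every transposition in $S_{k+1}$ negates $w$, and only multiples of $w$ have this property. Indeed, in any such vector the coefficient of $e_S$ vanishes if two points of $[k+1]$ lie outside $S$, because their transposition fixes $e_S$. The remaining $k+1$ coefficients determine one another.

It follows that $Mw=r_kw$ for some scalar $r_k$. The images of $w$ under $S_n$ include all wedge products of $k$ of the basis vectors $e_i-e_n$ of $V$. They therefore span $\Lambda^kV$, and $M=r_kI$.

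The coefficient of $e_{[k]}$ in $\sigma w$ is $\pm1$ if $[k]\subseteq\sigma([k+1])$, and is $0$ otherwise. Taking expectations gives $|r_k|\le\Prob[\sigma^{-1}([k])\subseteq[k+1]]=b_k$.
\end{proof}

\begin{lemma}\label{lem:valley}
For $1\le k\le n-2$ we have $b_k\le(\ell+1)/(n-1)$.
\end{lemma}

\begin{proof}
Fix $1\le k\le n-1$, and let $Z$ count the points of $[k]$ that $\sigma$ sends outside $[k]$. Given $Z=1$, invariance shows that the point which leaves is uniform in $[k]$, and that its image is uniform in $[n]\setminus[k]$. Thus
\[
b_{k-1}=\Prob[Z=0]+\frac{\Prob[Z=1]}{k},\qquad
b_k=\Prob[Z=0]+\frac{\Prob[Z=1]}{n-k}.
\]
So $b_k\le b_{k-1}$ for $k\le n/2$, and $b_k\ge b_{k-1}$ for $k\ge n/2$. The largest of $b_1,\dots,b_{n-2}$ is therefore one of
\[
b_1=\Prob[\sigma(1)\in\{1,2\}],\qquad b_{n-2}=\Prob[\sigma^{-1}(n)\in\{n-1,n\}].
\]
By invariance, each of these is at most $\ell/n+1/(n-1)$.
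\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $(\pi',\sigma')$ be an independent copy of $(\pi,\sigma)$. Since $\pi$ is uniform on the $(n-1)!$ full cycles, \eqref{eq:full} and Lemma~\ref{lem:scalar} give
\begin{align*}
n!\sum_\gamma P(\gamma)^2
&=n!\,\Prob[\pi=\pi'\cdot\sigma'\cdot\sigma^{-1}]
=n\,\Prob[\pi'\cdot\sigma'\cdot\sigma^{-1}\text{ is a full cycle}]\\
&=\sum_{k=0}^{n-1}(-1)^k\,\E[\chi_k(\pi'\cdot\sigma'\cdot\sigma^{-1})]
=\sum_{k=0}^{n-1}(-1)^kr_k^2\,\E[\chi_k(\pi')]
=\sum_{k=0}^{n-1}r_k^2.
\end{align*}
Here $r_0=1$ and $r_{n-1}=\E[\sgn\sigma]=\pm(1-2p)$. The distribution $U=U_{[n],p}$ is obtained by averaging $P$ over each parity class, so
\[
n!\sum_\gamma P(\gamma)U(\gamma)=n!\sum_\gamma U(\gamma)^2=2p^2+2(1-p)^2=r_0^2+r_{n-1}^2.
\]
By Cauchy--Schwarz and Lemmas~\ref{lem:scalar} and~\ref{lem:valley},
\[
4\|P-U\|^2\le n!\sum_\gamma\bigl(P(\gamma)-U(\gamma)\bigr)^2=\sum_{k=1}^{n-2}r_k^2\le\frac{(\ell+1)^2}{n-1}.\qedhere
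\]
\end{proof}

\section{Uniformity of local face distributions}\label{sec:local}

Let $v$ have degree $d\ge2$, and let $R_0$ be the product of the rotations at the other vertices. Then $\varphi=R_0\cdot E$ is the face permutation of the map obtained by splitting $v$ into $d$ leaves. Let $\sigma_v$ be the permutation induced by $\varphi$ on $D_v$, and let $\ell_v$ be its expected number of fixed points.

\begin{lemma}\label{lem:reduction}
With $p=\Prob[\omega_v\text{ is odd}]$, we have $\|L_v-U_{D_v,p}\|\le(\ell_v+1)/(2\sqrt{d-1})$.
\end{lemma}

\begin{proof}
We have $R\cdot E=\pi_v\cdot\varphi$, and $\pi_v$ moves only darts of $D_v$. Hence $\omega_v=\pi_v\cdot\sigma_v$, where $\pi_v$ is a uniform full cycle independent of $\sigma_v$. Any $\tau\in S_{D_v}$ commutes with $R_0$, and conjugation by $\tau$ permutes the edge schemes. So $\sigma_v$ is invariant, and Theorem~\ref{thm:product} applies.
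\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Different fixed points of $\sigma_v$ lie in different faces of the split map. Deleting the $d$ new leaves does not change the number of faces. It leaves a random embedding of $G-v$, because deleting an element from a uniform cyclic order leaves a uniform cyclic order. Therefore $\ell_v\le\E[F_{G-v}]$. As $F_{G-v}\ge1$, we get $\ell_v+1\le2\E[F_{G-v}]$, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\section{Asymptotics for the complete graph}\label{sec:complete}

Let $G=K_n$ with $n\ge6$. We identify the dart at $x$ on the edge $xy$ with the arc $(y,x)$. The rotations then become independent uniform cyclic orders $\pi_x$ of the neighbours of $x$, and in a face the \emph{successor} of $(y,x)$ is $(x,\pi_x(y))$.

For an arc $e$ that does not end at $v$, let $W(e)$ be the walk formed by the arcs that follow $e$ in its face, up to and including the first one that ends at $v$ or equals $e$. The next lemma says that this walk is unlikely to use any given arc.

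\begin{lemma}\label{lem:walk}
Let $f$ be an arc leaving a vertex $u\ne v$. Let $e$ be either $(v,u)$ or an arc with neither end at $v$. Then
\[
\Prob[f\in W(e)]\le\frac4{n-2}.
\]
\end{lemma}

\begin{proof}
Reveal the values of the rotations only as the walk needs them. No arc is repeated before the walk stops, so each step asks for a value $\pi_x(y)$ that is not yet known. Suppose that $j$ values of $\pi_x$ are known at this moment. They link the neighbours of $x$ into $n-1-j$ directed paths, possibly single vertices, and one of these paths ends at $y$. All cyclic orders of the paths are equally likely. Thus $\pi_x(y)$ is uniform on the first vertices of the other $n-2-j$ paths, or is forced if $j=n-2$. This has two consequences, both conditional on the past.
\begin{itemize}
\item[(a)] The step goes to any prescribed vertex with probability at most
\[
\frac1{\max\{1,n-2-j\}}\le\frac{j+1}{n-2}.
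\]
\item[(b)] If $x\ne u$, the step is at least as likely to go to $v$ as to $u$. Indeed, the walk has neither entered $x$ from $v$ nor left $x$ for $v$, so $v$ by itself is one of the other paths.
\end{itemize}

Suppose the walk has just left $u$. Summing (b) over the following steps, it is at least as likely to reach $v$ before $u$ as to reach $u$ before $v$. So it returns to $u$ with conditional probability at most $1/2$. Hence $W(e)$ leaves $u$ at least $j+1$ times with probability at most $2^{-j}$. Just before the $(j+1)$st departure, exactly $j$ values of $\pi_u$ are known. By (a),
\[
\Prob[f\in W(e)]\le\sum_{j\ge0}2^{-j}\,\frac{j+1}{n-2}=\frac4{n-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Every arc with an end at $v$ lies in $D'$. If $e$ is one of the other $(n-1)(n-2)$ arcs, then $e\notin D'$ exactly when $e\in W(e)$. Lemma~\ref{lem:walk} with $f=e$ gives
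\[
\E[|D\setminus D'|]\le4(n-1)=4|D|/n.
\]

Next, $\sigma_v$ fixes $(u,v)$ exactly when the walk $W((v,u))$ ends with $(u,v)$. Lemma~\ref{lem:walk} with $e=(v,u)$ and $f=(u,v)$ gives $\ell_v\le4(n-1)/(n-2)\le5$. By Lemma~\ref{lem:reduction}, $\|L_v-U_{D_v,p}\|\le3/\sqrt{n-2}$.

Finally, $\alpha$ and $\omega_v$ have the same number of cycles, and passing from a permutation to its number of cycles cannot increase total variation distance.
\end{proof}

\section{Parity for the complete graph}\label{sec:parity}

We keep the notation of Section~\ref{sec:complete}. Let $\mathcal F(m)$ be the set of faces that avoid $v$. The sign $\varepsilon$ of $R\cdot E$ is the same for all embeddings, and $(-1)^{F_{K_n}}=\varepsilon$ because $|D|$ is even. Therefore
\[
\sgn\omega_v=\varepsilon\,(-1)^{n-1+|\mathcal F(m)|},\qquad
\sgn\alpha=\varepsilon\prod_{C\in\mathcal F(m)}(-1)^{|C|-1}.
\]
Let $s=s(m)$ be either of these signs. We must show that $\E[s]\to0$. Adding one face of even length to $\mathcal F(m)$ reverses $s$, and we add such a face by a size-bias coupling of the kind used in Poisson approximation \cite{BHJ}.

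\begin{lemma}\label{lem:switch}
Let $C$ be a directed cycle of even length $k\ge4$ in $K_n-v$. Then
\[
\E[s\mid C\text{ is a face}]=-\E[s]+O(k^2/n).
\]
\end{lemma}

\begin{proof}
Write $C=(x_1,\dots,x_k)$, with indices modulo $k$. Obtain $m'$ from $m$ as follows: for each $i$, remove $x_{i+1}$ from the rotation at $x_i$ and reinsert it directly after $x_{i-1}$. Then $m'$ is a random embedding conditioned to have $C$ as a face.

Let $A$ be the set of $2k$ arcs on the edges of $C$, in both directions. At $x_i$, the successor can change only for $(x_{i-1},x_i)$, for $(x_{i+1},x_i)$, and for the arc whose old successor is $(x_i,x_{i+1})$. Thus, if the successor of an arc changes, then
\begin{itemize}
\item[(i)] the arc or its old successor lies in $A$;
\item[(ii)] its new successor is an arc of $C$ or the old successor of an arc of $A$.
\end{itemize}

By Lemma~\ref{lem:walk}, with probability $1-O(k^2/n)$ we have $f\notin W(e)$ for all $e,f\in A$. Assume this. Then in $m$, every facial walk of positive length from an arc of $A$ to an arc of $A$ passes through $v$. In particular, the faces in $\mathcal F(m)$ contain no arc of $A$. They differ from $C$, and by (i) they are also faces of $m'$.

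Conversely, consider a face of $m'$ that is neither $C$ nor a face of $m$. It contains an arc whose successor has changed. Follow it from the new successor of this arc to the next arc whose successor has changed. This stretch is part of a face of $m$. By (ii) it begins just after an arc of $A$, and by (i) it ends at or just before an arc of $A$. So it meets $v$.

Hence $\mathcal F(m')$ is $\mathcal F(m)$ with $C$ added, and $s(m')=-s(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Fix an even $K\ge4$ and let $n\to\infty$. Let $N$ count the directed cycles of $K_n-v$ that have even length between $4$ and $K$ and are faces. There are $(1+o(1))n^k/k$ directed cycles of length $k$, and each is a face with probability $(n-2)^{-k}$. So
\[
\mu:=\E[N]\to h_K:=\tfrac14+\tfrac16+\dots+\tfrac1K.
\]
Vertex-disjoint cycles are faces independently. There are $O(n^{k+k'-1})$ pairs of distinct cycles of lengths $k,k'$ with a common vertex. Both can be faces only if they share no arc, and then they prescribe $k+k'$ values of the rotations, which has probability $O(n^{-k-k'})$. Hence $\Var N\le\mu+o(1)$.

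Summing Lemma~\ref{lem:switch} over the cycles, weighted by their probabilities of being faces, gives $\E[sN]=-\mu\,\E[s]+o(1)$. Therefore
\[
2\mu\,|\E[s]|=\bigl|\E[s(\mu-N)]\bigr|+o(1)\le\sqrt{\Var N}+o(1),
\]
and $\limsup_n|\E[s]|\le1/(2\sqrt{h_K})$. Since $h_K\to\infty$ as $K\to\infty$, we conclude that $\E[s]\to0$. The last assertion follows from Theorem~\ref{thm:complete}, because $\|P_{n-1,p}-P_{n-1,p'}\|=|p-p'|$.
\end{proof}

\end{document}
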